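\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\IR}{I^{R}}
\newcommand{\IL}{I^{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:}\ }{\hfill$\Box$\par\medskip}

\title{\bf Braided Integration Without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a trace formula that produces a nonzero invariant integral on every
finite dimensional braided Hopf algebra, over any field, with no rigidity
assumption on its Yang--Baxter operator. The formula yields all right
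integrals, and the associated Fourier transform is injective. The number of
independent integrals is computed from the braiding alone. It equals one
exactly when the braiding is rigid, and exactly when the algebra is Frobenius.
Every finite dimensional algebra occurs as a direct factor of one of the Hopf
algebras covered.
\end{abstract}

\section{Introduction}

Much of the theory of finite dimensional Hopf algebras rests on the existence
of an invariant integral~\cite{LS}. The axioms of a braided Hopf algebra make
sense for any invertible solution $\Psi$ of the braid equation~\cite{Tak2}, so
one may ask whether finite dimensionality alone still guarantees an integral.

Chryssomalakos~\cite{Chr} modified the trace formula of Larson and
Radford~\cite{LR}, which can vanish identically, into one that never does, and
carried it over to finite dimensional braided Hopf algebras (FDBHAs) whose
braiding comes from a universal $R$-matrix. Related unbraided formulas are due
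to Kuperberg~\cite{Kup} and Van Daele~\cite{VD}. Existence and uniqueness of
integrals for Hopf algebras with a dual in a braided category were proved by
Lyubashenko~\cite{Lyu}, Takeuchi~\cite{Tak1} and Bespalov, Kerler, Lyubashenko
and Turaev~\cite{BKLT}. The last paper gives explicit projectors in any rigid
braided category with split idempotents. Later extensions use a
quasi-dual~\cite{GZ} or work with Yetter--Drinfeld modules~\cite{RB,CDX}.

For a braided Hopf algebra on a finite dimensional vector space $H$, these
approaches need a braiding on the dual as well. The condition for $H^*$ to
carry one is that $\Psi$ be {\em rigid}, {\it i.e.}\ that its partial transpose
$H^*\ot H\to H\ot H^*$ be invertible~\cite{Tak2}. This does not follow from
the axioms, and when it fails the formulas just mentioned are not defined. As
far as we know, even the existence of an integral has not been established in
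general.

We remove the rigidity assumption. For every FDBHA $H$ we show that the linear
equation
\begin{equation}
\Tr_1\big((D\ot\id)\Psi\big)=\id \label{D}
\end{equation}
has a solution $D\in\End H$, where $\Tr_1$ is the ordinary trace over the first
tensor factor. For any solution, the operator
\begin{equation}
P=\Tr_1\big((DS\ot\id)(m\ot\id)(S\ot\Psi)(\Delta\ot\id)\big) \label{P}
\end{equation}
is a nonzero right invariant integral, independent of $D$
(Theorem~\ref{main}). As in~\cite{Chr}, its values are delta functions rather
than numbers. There may now be several independent delta functions. We compute
their number from $\Psi$, and deduce that rigidity is necessary and sufficient
for uniqueness of the integral, and also for the Frobenius property
(Theorem~\ref{count}). For the graded algebras attached to Hecke symmetries,
links between these properties go back to Gurevich~\cite{Gur}; see also
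Skryabin~\cite{Skr}.

Our substitute for a dual is a rank estimate on high tensor powers of $H$. The
idea of looking there was suggested by the theorem of Conti and
Lechner~\cite{CL} that a unitary solution of the braid equation defines an
endomorphism of finite index of an infinite tensor product. In another setting
Etingof and Penneys~\cite{EP} derive rigidity from a bound on growth, whereas
here rigidity can actually fail. Neither result is used below.

Section~\ref{BHA} fixes the notation. Section~\ref{PT} solves (\ref{D}) for an
arbitrary finite dimensional braiding and studies the resulting partial trace.
Section~\ref{INT} constructs the integral, inverts the Fourier transform, counts
the integrals and determines when the numerical trace formula is nontrivial.
Section~\ref{EX} gives nonrigid examples, and shows that our prescription does
need $\Psi$ to be invertible.

\section{Braided Hopf Algebras}\label{BHA}

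We work over an arbitrary field $\Bbbk$. A {\em braiding} on a vector space $V$
is a bijective linear map $\Psi:V\ot V\to V\ot V$ with
$\Psi_1\Psi_2\Psi_1=\Psi_2\Psi_1\Psi_2$, where $\Psi_i$ acts on the factors
$i,i+1$. The letters $X,Y,W$ stand for tensor powers of $V$, including
$V^{\ot0}=\Bbbk$. Bijections $\Psi_{X,Y}:X\ot Y\to Y\ot X$ are defined by
$\Psi_{V,V}=\Psi$, $\Psi_{\Bbbk,Y}=\Psi_{Y,\Bbbk}=\id$ and
\begin{equation}
\Psi_{X\ot W,Y}=(\Psi_{X,Y}\ot\id)(\id\ot\Psi_{W,Y}),\qquad
\Psi_{Y,X\ot W}=(\id\ot\Psi_{Y,W})(\Psi_{Y,X}\ot\id). \label{hex}
\end{equation}
We call a linear map $F:X\to X'$ {\em natural} if
\begin{equation}
\Psi_{X',Y}(F\ot\id)=(\id\ot F)\Psi_{X,Y},\qquad
\Psi_{Y,X'}(\id\ot F)=(F\ot\id)\Psi_{Y,X} \label{nat}
\end{equation}
for $Y=V$, and hence for all $Y$. Natural maps are closed under linear
combinations, composition, tensor products and inversion. The braid equation
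says that $\Psi$ is natural, so all the $\Psi_{X,Y}^{\pm1}$ are.

A {\em braided Hopf algebra}~\cite{Tak2} is a vector space $H\neq0$ with a
braiding, an algebra structure $(m,1)$, a coalgebra structure $(\Delta,\ep)$
and an antipode $S$, {\it i.e.}\ a convolution inverse of $\id$. All five
structure maps are required to be natural, and $\ep$ and $\Delta$ to be algebra
maps. Here and below $H\ot H$ carries the associative product
$(m\ot m)\Psi_2$. We write $\Delta a=a_{(1)}\ot a_{(2)}$. Naturality of the
unit, counit and coproduct reads
\begin{gather*}
\Psi(1\ot a)=a\ot1,\qquad \Psi(a\ot1)=1\ot a,\\
(\id\ot\ep)\Psi=\ep\ot\id,\qquad(\ep\ot\id)\Psi=\id\ot\ep,\\
(\id\ot\Delta)\Psi=\Psi_1\Psi_2(\Delta\ot\id),\qquad
(\Delta\ot\id)\Psi=\Psi_2\Psi_1(\id\ot\Delta).
\end{gather*}
We use the standard identities $S1=1$, $\ep S=\ep$ and
$\Delta S=\Psi(S\ot S)\Delta$.

A {\em right integral} on $H$ is a functional $\lambda$ with
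$\lambda(x_{(1)})x_{(2)}=\lambda(x)1$ for all $x$. The space of {\em right
delta functions} (often called right integrals {\em in} $H$) is
\[
\IR=\{\Lambda\in H:\ \Lambda h=\ep(h)\Lambda\ \mbox{ for all }h\in H\}.
\]
Left integrals and the space $\IL$ are defined symmetrically.

Reversing the order of all tensor factors takes braidings, natural maps and
braided Hopf algebras to objects of the same kind, and exchanges left with
right. We call this {\em mirror symmetry}. If $H$ is an FDBHA, transposing all
its structure maps, $\Psi$ included, makes $H^*$ an FDBHA. No braiding between
$H$ and $H^*$ is involved in this. The right (left) delta functions in $H^*$
are the right (left) integrals on $H$.

\begin{lemma}\label{ker}
Let $\phi:H\ot H\to H$ be natural and $N=\{a:\phi(a\ot H)=0\}$. Then
$\Psi^{\pm1}(N\ot H)\subseteq H\ot N$. Moreover
\begin{equation}
\Psi(\IR\ot H)\subseteq H\ot\IR,\qquad
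\Psi(H\ot\IL)\subseteq\IL\ot H. \label{Icat}
\end{equation}
\end{lemma}
\begin{pf}
Naturality of $\phi$ can be written
\begin{equation}
(\id\ot\phi)\Psi_1^{\pm1}=\Psi^{\pm1}(\phi\ot\id)\Psi_2^{\mp1}. \label{phi}
\end{equation}
The right side vanishes on $N\ot H\ot H$, which proves the first claim. Taking
$\phi=m-\id\ot\ep$ gives the first of (\ref{Icat}), and mirror symmetry gives
the second.
\end{pf}

The next lemma is due to Takeuchi in the rigid case~\cite{Tak1,Tak2}. Our proof
combines the Fitting decomposition with the familiar observation that $S$ can
be cancelled from the left of coalgebra maps.

\begin{lemma}\label{Sbij}
The antipode of an FDBHA is bijective.
\end{lemma}
\begin{pf}
Let $\Delta'$ be a natural coassociative coproduct with counit $\ep$. Then so
is $\Psi\Delta'$, because its two iterates are
$\Psi_1\Psi_2\Psi_1(\id\ot\Delta')\Delta'$ and
$\Psi_2\Psi_1\Psi_2(\Delta'\ot\id)\Delta'$. Thus $H_j=(H,\Psi^j\Delta,\ep)$ is
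a coalgebra for each $j\ge0$. Also
\begin{equation}
\Delta S^j=(S^j\ot S^j)\Psi^j\Delta=\Psi^j(S^j\ot S^j)\Delta. \label{Sj}
\end{equation}
Choose $l\ge1$ with $H=\ker S^l\oplus\im S^l$. The projection $\pi$ onto
$\im S^l$ is a polynomial in $S$, hence natural. By (\ref{Sj}), $\im S^l$ is a
subcoalgebra and, $\Psi$ being injective, $\ker S^l$ is a coideal. So $\pi$ is
a coalgebra endomorphism of $H$. Since $\pi\ot\pi$ commutes with $\Psi$, it is
also one of each $H_j$.

It follows that $S^j$ and $S^j\pi$ are coalgebra maps $H_j\to H$. Their
convolution inverses in $\Hom(H_j,H)$ are $S^{j+1}$ and $S^{j+1}\pi$. Hence
$S^{j+1}=S^{j+1}\pi$ implies $S^j=S^j\pi$. Descending from $S^l=S^l\pi$ we get
$\pi=\id$.
\end{pf}

\section{Partial Traces for Arbitrary Braidings}\label{PT}

In this section $\Psi$ is any braiding on a space $V$ of finite dimension
$d\ge1$.

\subsection{A rank estimate}

Let $Z(Y)\subseteq\Hom(V,Y)$ be the span of the maps
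\[
x\mapsto(f\ot\id_Y)\Psi_{Y,V}(y\ot x),\qquad f\in V^*,\ y\in Y,
\]
and put $r_p=\dim Z(V^{\ot p})$. Thus $r_p$ is the rank of the partial
transpose of $\Psi_1\Psi_2\cdots\Psi_p$. We have $Z(\Bbbk)=V^*$ and $r_0=d$,
and $\Psi$ is rigid exactly when $r_1=d^2$.

By (\ref{hex}), the map
\begin{equation}
\theta:Z(Y)\ot V\to Z(Y\ot V),\qquad
\theta(z\ot a)(x)=(z\ot\id)\Psi(a\ot x) \label{theta}
\end{equation}
is well defined and surjective. Therefore $r_p/d^p$ is nonincreasing and has a
limit. In particular, for fixed $j$,
\begin{equation}
(d^jr_p-r_{p+j})/d^p\longrightarrow0\qquad(p\to\infty). \label{small}
\end{equation}
Identifying $\Hom(V,Y\ot W)$ with $Y\ot\Hom(V,W)$, we also read off from
(\ref{theta}) that
\begin{equation}
Z(Y\ot V)\subseteq Y\ot Z(V). \label{last}
\end{equation}

\begin{lemma}\label{est}
Let $Y=V^{\ot p}$, $W=V^{\ot j}$, and let $F:X\ot V\to W$ be natural. For
$w\in Y\ot X$ define $F_w\in\Hom(V,Y\ot W)$ by $F_w(x)=(\id_Y\ot F)(w\ot x)$.
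The $w$ with $F_w\in Z(Y\ot W)$ form a subspace of $Y\ot X$ of codimension at
most $d^jr_p-r_{p+j}$.
\end{lemma}
\begin{pf}
By (\ref{nat}), composition with a natural map $Y'\to Y''$ sends $Z(Y')$ into
$Z(Y'')$. Applying this to $\Psi_{Y,W}$ and its inverse, we see that
$F_w\in Z(Y\ot W)$ if and only if $\Psi_{Y,W}F_w\in Z(W\ot Y)$.

For $y\in Y$, the map $x\mapsto\Psi_{Y,V}(y\ot x)$ lies in $V\ot Z(Y)$ by
definition. Now (\ref{hex}) and (\ref{nat}) give
\begin{align*}
\Psi_{W\ot Y,V}&=(\Psi_{W,V}\ot\id_Y)(\id_W\ot\Psi_{Y,V}),\\
\Psi_{Y,W}F_w(x)&=(F\ot\id_Y)(\id_X\ot\Psi_{Y,V})(\Psi_{Y,X}w\ot x).
\end{align*}
In both lines the operator applied last leaves the factor $Y$ alone. So the
first line shows that $Z(W\ot Y)\subseteq W\ot Z(Y)$, and the second that
$\Psi_{Y,W}F_w\in W\ot Z(Y)$ for every $w$. The subspace in question is
therefore the kernel of a linear map from $Y\ot X$ to
$(W\ot Z(Y))/Z(W\ot Y)$, a space of dimension $d^jr_p-r_{p+j}$.
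\end{pf}

\subsection{The weighted trace}

For $t=\sum_if_i\ot a_i\in V^*\ot V$ and a linear map $F:V\ot X\to V\ot X'$,
define $t[F]:X\to X'$ by
\[
t[F](\xi)=\sum_i(f_i\ot\id)F(a_i\ot\xi).
\]
Note that $t[\Psi]=\theta(t)$. With dual bases $\{e_i\}$, $\{e^i\}$, every $t$
has the form $t_D=\sum_ie^iD\ot e_i$ for a unique $D\in\End V$, and
$t_D[F]=\Tr_1((D\ot\id)F)$.

\begin{prop}\label{trace}
For every braiding on a finite dimensional space $V$:
\begin{enumerate}
\item[(a)] Equation (\ref{D}) has a solution $D$.
\item[(b)] If $t[\Psi]=0$, then $t[F]=0$ for every natural
$F:V\ot X\to V\ot X'$. So $\tr F:=t_D[F]$ does not depend on the solution $D$.
\item[(c)] If $F$ is natural, so is $\tr F$.
\end{enumerate}
\end{prop}
\begin{pf}
Write $\Psi=\sum_\alpha L_\alpha\ot R_\alpha$, with both families in $\End V$
linearly independent. The $R_\alpha$ span $Z(V)=\{t[\Psi]:t\in V^*\ot V\}$.

We first show that every natural $F:X\ot V\to X'\ot V$ lies in
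$\Hom(X,X')\ot Z(V)$. Fix $0\ne\xi\in X$ and apply Lemma~\ref{est} with
$W=X'\ot V$. By (\ref{small}), for large $p$ the codimension in that lemma is
less than $d^p=\dim(Y\ot\xi)$. So there is $0\neq y\in Y$ with
\[
F_{y\ot\xi}\in Z(Y\ot X'\ot V)\subseteq Y\ot X'\ot Z(V),
\]
where we used (\ref{last}). Since $F_{y\ot\xi}(x)=y\ot F(\xi\ot x)$, the map
$x\mapsto F(\xi\ot x)$ lies in $X'\ot Z(V)$, as claimed.

Taking $F=\id_V$ gives $\id_V\in Z(V)$, which is (a).

By mirror symmetry, every natural $F:V\ot X\to V\ot X'$ has the form
\begin{equation}
F=\sum_\alpha L_\alpha\ot F_\alpha,\qquad F_\alpha\in\Hom(X,X'). \label{legs}
\end{equation}
If $t[\Psi]=\sum_\alpha t[L_\alpha]R_\alpha$ vanishes, so do all the numbers
$t[L_\alpha]$. This proves (b).

For (c), the braid equation gives
$\Psi_1^{\mp1}\Psi_2\Psi_1^{\pm1}=\Psi_2^{\pm1}\Psi_1\Psi_2^{\mp1}$. Apply
$t_D[\,\cdot\,]$ and use (\ref{D}):
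\[
\sum_\alpha t_D\big[\Psi^{\mp1}(\id\ot L_\alpha)\Psi^{\pm1}\big]\ot R_\alpha
=\id\ot\id=\sum_\alpha t_D[L_\alpha]\,\id\ot R_\alpha .
\]
Comparing coefficients of $R_\alpha$ and using (\ref{legs}), we get
\[
t_D\big[\Psi_1^{\mp1}(\id\ot F)\Psi_1^{\pm1}\big]=\id\ot\tr F
\]
for natural $F$. (For rigid $\Psi$ this is a standard property of the quantum
trace, see {\it e.g.}~\cite{Og}.) Naturality of $F$ can be written
\begin{align*}
(\id\ot\Psi_{X',V})(F\ot\id)&=\Psi_1^{-1}(\id\ot F)\Psi_1\,(\id\ot\Psi_{X,V}),\\
(F\ot\id)(\id\ot\Psi_{V,X})&=(\id\ot\Psi_{V,X'})\,\Psi_1(\id\ot F)\Psi_1^{-1}.
\end{align*}
Applying $t_D[\,\cdot\,]$ to these two equations gives (\ref{nat}) for $\tr F$.
\end{pf}

\section{Integration Without Rigidity}\label{INT}

From now on $H$ is an FDBHA of dimension $d$, and we use section~\ref{PT} with
$V=H$.

\subsection{The invariant integral}

Introduce the natural maps
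\[
G=(m\ot\id)(\id\ot\Psi)(\Delta\ot\id),\qquad
G'=(m\ot\id)(S\ot\Psi)(\Delta\ot\id).
\]
The operator (\ref{P}) is $P=\tr\big((S\ot\id)G'\big)$. By
Proposition~\ref{trace} it is defined, natural and independent of $D$.

\begin{theorem}\label{main}
For every FDBHA $H$ the following hold.
\begin{enumerate}
\item[(a)] $P\neq0$, and for all $x,h\in H$
\begin{equation}
P(x)\,h=\ep(h)P(x),\qquad P(x_{(1)})\ot x_{(2)}=P(x)\ot1. \label{inv}
\end{equation}
\item[(b)] The image of $P$ is $\IR$, and $P=S$ on $\IL$.
\item[(c)] The spaces of left and right integrals and of left and right delta
functions all have the same dimension $n\ge1$. The right integrals are exactly
the functionals $g\circ P$ with $g\in H^*$.
\item[(d)] There is a scalar $q\neq0$ such that $P=q\,\id$ on $\IR$ and
$\Psi=q\,\id$ on $\IR\ot\IR$. In particular, $q^{-1}P$ is a projector onto
$\IR$.
\end{enumerate}
\end{theorem}

When $n=1$ this says that $P(x)$ is the numerical integral of $x$ times a delta
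function, which is the quantity computed in~\cite{Chr}.

We prepare the proof with a form of the Hopf module argument of~\cite{LS}. It
is stated for all $Y=H^{\ot p}$, since section~\ref{number} needs it in that
generality. For $z\in Z(Y)$ and $h\in H$ put $(z\cdot h)(x)=z(hx)$. Then
$z\cdot h\in Z(Y)$, because
\[
\Psi_{Y,H}(y\ot hx)=(m\ot\id)(\id\ot\Psi_{Y,H})\big(\Psi_{Y,H}(y\ot h)\ot x\big).
\]
So $Z(Y)$ is a right $H$-module, and we have mutually inverse maps of
$Z(Y)\ot H$,
\begin{equation}
\gamma(z\ot a)=z\cdot a_{(1)}\ot a_{(2)},\qquad
\gamma^{-1}(z\ot a)=z\cdot S(a_{(1)})\ot a_{(2)}. \label{gamma}
\end{equation}
Put $\Phi=\theta\gamma$. This is a surjection $Z(Y)\ot H\to Z(Y\ot H)$, and
\[
\Phi(z\ot a)(x)=(z\ot\id)G(a\ot x).
\]
Define also $\kappa:Z(Y)\ot H\to Y\ot H$ by
$\kappa(z\ot a)=z(a_{(1)})\ot a_{(2)}$. For $s\in Z(Y)\ot H$ and $w\in Y\ot H$,
we write $sh$ and $wh$ for right multiplication by $h$ in the last factor. We
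write $wS$ for the map $x\mapsto w\,S(x)$.

\begin{lemma}\label{hm}
One has $\Phi(s)=wS$ if and only if $\kappa(sx)=\ep(x)w$ for all $x\in H$. In
that case $\Phi(sh)=\ep(h)\Phi(s)$ for all $h\in H$.
\end{lemma}
\begin{pf}
In the algebra $H\ot H$ we have $x\ot1=\Delta(x_{(1)})(1\ot Sx_{(2)})$, so
\begin{equation}
G(a\ot x)=\Delta(a)(x\ot1)=\Delta(ax_{(1)})\,(1\ot Sx_{(2)}). \label{G}
\end{equation}
Hence $\Phi(s)(x)=\kappa(sx_{(1)})\,S(x_{(2)})$, and consequently
$\kappa(sx)=\Phi(s)(x_{(1)})\,x_{(2)}$. These two formulas give the
equivalence. For the last claim, apply it to $sh$ and $\ep(h)w$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Take $Y=\Bbbk$, so that $Z(Y)=H^*$. For $s\in H^*\ot H$ we have
\[
\theta(s)=s[\Psi]=(\gamma s)[G'],\qquad \Phi(s)=s[G]=(\gamma s)[\Psi].
\]
Proposition~\ref{trace}(b), applied to $s$ and to $\gamma s$, shows that
\begin{equation}
\ker\theta=\ker\Phi\qquad\mbox{on }H^*\ot H. \label{kk}
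\end{equation}
Now fix $s=\gamma^{-1}(t_{DS})$. Since $(S\ot\id)\Psi=\Psi(\id\ot S)$,
\begin{equation}
\Phi(s)=t_{DS}[\Psi]=S,\qquad \theta(s)=t_{DS}[G']=P. \label{sP}
\end{equation}

(a) As $S\ne0$, equations (\ref{kk}) and (\ref{sP}) give $P\neq0$.

By Lemma~\ref{hm} with $w=1$, and by (\ref{kk}), we have $\theta(sh)=\ep(h)P$.
On the other hand, $\Psi(m\ot\id)=(\id\ot m)\Psi_1\Psi_2$ gives
$\theta(sh)(x)=m(P\ot\id)\Psi(h\ot x)$. Thus
\[
m(P\ot\id)\Psi=\ep\ot P=(P\ot\ep)\Psi .
\]
Cancelling $\Psi$ proves the first of (\ref{inv}).

Write $s=\sum_if_i\ot a_i$. For $g\in H^*$ put $s^g=\sum_i(f_i*g)\ot a_i$,
where $(f*g)(x)=f(x_{(1)})g(x_{(2)})$. By coassociativity and Lemma~\ref{hm},
\[
\kappa(s^gx)=(g\ot\id)\Delta\big(\kappa(sx)\big)=\ep(x)g(1)\,1 .
\]
So $\Phi(s^g)=g(1)S$, and then $\theta(s^g)=g(1)P$ by (\ref{kk}). On the other
hand, $(\Delta\ot\id)\Psi=\Psi_2\Psi_1(\id\ot\Delta)$ gives
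$\theta(s^g)(x)=(g\ot\id)\Psi\big(P(x_{(1)})\ot x_{(2)}\big)$. As $g$ is
arbitrary,
\[
\Psi\big(P(x_{(1)})\ot x_{(2)}\big)=1\ot P(x)=\Psi\big(P(x)\ot1\big).
\]
Cancelling $\Psi$ proves the second of (\ref{inv}).

(b) Let $\Lambda'\in\IL$. The second of (\ref{Icat}) implies
\begin{equation}
G'(a\ot\Lambda')=G(a\ot\Lambda')=\Psi(a\ot\Lambda')\in\IL\ot H. \label{GL}
\end{equation}
Hence $P\Lambda'=t_{DS}[\Psi]\Lambda'=S\Lambda'$. Together with (a), this gives
$S(\IL)\subseteq\im P\subseteq\IR$. By mirror symmetry $S(\IR)\subseteq\IL$.
Since $S$ is injective (Lemma~\ref{Sbij}), all these inclusions are equalities.

(c) Put $n=\dim\IR=\dim\IL$. By (a) and (b), $n\geq1$ and the functionals
$g\circ P$ form an $n$-dimensional space of right integrals. So
$\dim\IR(H^*)\ge\dim\IR(H)$. The same inequality for the FDBHA $H^*$ forces
equality. Finally $\dim\IL(H^*)=\dim\IR(H^*)$ by the proof of (b).

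(d) From (\ref{G}) and (\ref{inv}),
\begin{equation}
(P\ot\id)G(a\ot x)=P(ax_{(1)})\ot Sx_{(2)}. \label{PG}
\end{equation}
Take $a=\Lambda\in\IR$ and $x=\Lambda'\in\IL$. The right side is
$P\Lambda\ot S\Lambda'$. By (\ref{GL}) and (b), the left side is
$(S\ot\id)\Psi(\Lambda\ot\Lambda')=\Psi(\Lambda\ot S\Lambda')$. Since
$S(\IL)=\IR$, we get $\Psi=P\ot\id$ on $\IR\ot\IR$. In particular, $P$ is
bijective on $\IR$.

The naturality relation $\Psi(P\ot\id)=(\id\ot P)\Psi$ now reads
$P^2\ot\id=P\ot P$ on $\IR\ot\IR$. So $P\ot\id=\id\ot P$ there, and $P$ acts on
$\IR$ as a nonzero scalar.
\end{pf}

\subsection{Fourier transforms}

Define the {\em Fourier transform} of $x\in H$ to be the map
$\hat x\in\Hom(H,\IR)$ given by $\hat x(a)=P(ax)$. The following extends the
inversion and nondegeneracy statements of~\cite{Chr}.

\begin{prop}\label{FT}
For $\Lambda\in\IR$ and $x\in H$,
\begin{equation}
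\Psi(\id\ot\hat x)\Psi^{-1}\Delta\Lambda=q\,\Lambda\ot Sx. \label{finv}
\end{equation}
If $P(Hx)=0$ or $P(xH)=0$, then $x=0$.
\end{prop}
\begin{pf}
The map $\phi=Pm$ is natural. By (\ref{phi}), equation (\ref{PG}) can be
rewritten as
\begin{equation}
\Psi(\id\ot\phi)(\Psi^{-1}\Delta a\ot x)=P(ax_{(1)})\ot Sx_{(2)}. \label{PG2}
\end{equation}
For $a=\Lambda$ this is (\ref{finv}). Taking $\Lambda\neq0$, we see that
$\hat x=0$ implies $Sx=0$, and so $x=0$.

Let $N=\{a:P(aH)=0\}$. This is a right ideal, and $1\notin N$ because $P\ne0$.
Lemma~\ref{ker} and a dimension count give $\Psi^{-1}(N\ot H)=H\ot N$. For
$a\in N$, equation (\ref{PG2}) shows that $\Psi^{-1}\Delta a\in H\ot N$, so
$\Delta a\in N\ot H$. Then $\ep(a)1=a_{(1)}Sa_{(2)}\in N$, which forces
$\ep(N)=0$. Finally $a=\ep(a_{(1)})a_{(2)}=0$.
\end{pf}

\subsection{The number of integrals}\label{number}

\begin{theorem}\label{count}
The number $n$ of independent right integrals on an FDBHA $H$ of dimension $d$
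depends only on its braiding. It is the limit of a nondecreasing sequence,
\begin{equation}
n=\lim_{p\to\infty}\frac{d^{p+1}}{r_p}. \label{n}
\end{equation}
The following are equivalent: (i) $\Psi$ is rigid; (ii) $n=1$; (iii) $H$ is a
Frobenius algebra; (iv) $H$ is self-injective.
\end{theorem}
\begin{pf}
Let $Y=H^{\ot p}$ and $\delta_p=dr_p-r_{p+1}=\dim\ker\Phi$. Consider
\[
U=\{s\in Z(Y)\ot H:\ \Phi(s)=wS\mbox{ for some }w\in Y\ot H\}.
\]
The map $w\mapsto wS$ is injective, since $S1=1$. By Lemma~\ref{est} with
$F=m(\id\ot S)$, the $w$ for which $wS$ lies in $Z(Y\ot H)=\im\Phi$ have
codimension at most $\delta_p$ in $Y\ot H$. Hence
\[
d^{p+1}\le\dim U\le d^{p+1}+\delta_p .
\]
By Lemma~\ref{hm}, $U$ contains $Z(Y)\ot\IR$, and
$s\mapsto\big(h\mapsto sh-\ep(h)s\big)$ is a linear map
$U\to\Hom(H,\ker\Phi)$. Its kernel is $Z(Y)\ot\IR$. Therefore
$\dim U-d\delta_p\le nr_p\le\dim U$, and
\begin{equation}
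|\,nr_p-d^{p+1}|\le d\,\delta_p . \label{bound}
\end{equation}
By (\ref{small}), $\delta_p/d^p\to0$. This proves (\ref{n}).

If $\Psi$ is rigid, then $\delta_0=0$, and (\ref{bound}) with $p=0$ gives
$n=1$. Conversely, the sequence in (\ref{n}) is nondecreasing and starts at
$1$. So $n=1$ forces it to be constant, and $r_1=d^2$. Thus (i) and (ii) are
equivalent.

If $n=1$, then $P(x)=\lambda(x)\Lambda$ for a functional $\lambda$, and the
form $\lambda(ax)$ is nondegenerate by Proposition~\ref{FT}. So (ii) implies
(iii), and it is classical that (iii) implies (iv).

Assume (iv). Then $\Hom_H(-,H)$ is a duality between finite dimensional right
and left modules. So the left ideal $\IR=\Hom_H(\Bbbk,H)$ is a simple left
module. Let $0\ne\Lambda\in\IR$ and $h\in H$, and apply
$\Psi(\id\ot m)=(m\ot\id)\Psi_2\Psi_1$ to $\Lambda\ot h\ot\Lambda$. By
(\ref{Icat}) and Theorem~\ref{main}(d), the result is
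\[
q\,\Lambda\ot h\Lambda=q\,m\Psi(\Lambda\ot h)\ot\Lambda .
\]
So $h\Lambda\in\Bbbk\Lambda$ for all $h$, and simplicity gives $n=1$.
\end{pf}

\subsection{The numerical trace formula}

Since $(\id\ot\ep)G'=m(S\ot\id)$, applying the counit to (\ref{P}) gives the
right integral
\begin{equation}
\ep P(x)=\Tr\big(a\mapsto DS(S(a)x)\big). \label{num}
\end{equation}
When $\Psi$ is the flip, $D=\id$ and (\ref{num}) equals
$\Tr(a\mapsto S^2(ax))$, the formula of~\cite{LR}. The Maschke argument
of~\cite{LS} tells us exactly when it is nontrivial.

\begin{prop}
The integral (\ref{num}) is nonzero if and only if $H$ is a semisimple algebra.
In that case $\Psi$ is rigid.
\end{prop}
\begin{pf}
By Theorem~\ref{main}(b), $\ep P\neq0$ means $\ep(\IR)\neq0$. This holds if $H$
is semisimple, because $\ep$ then splits as a map of right modules.

Conversely, let $\Lambda\in\IR$ with $\ep(\Lambda)=1$. For $\Lambda'\in\IL$ we
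have $\Lambda'=\Lambda\Lambda'=\ep(\Lambda')\Lambda$. So $n=1$, and $\Psi$ is
rigid. By (\ref{Icat}), $\Psi(\Lambda\ot h)\in H\ot\Lambda$, and applying
$\id\ot\ep$ shows that $\Psi(\Lambda\ot h)=h\ot\Lambda$.

Let $M$ be a right module with action $\mu$. The algebra $H\ot H$ acts on
$M\ot H$ by $(\mu\ot m)(\id\ot\Psi\ot\id)$, and so $H$ acts through $\Delta$.
This $H$-module is free: the map $v\ot a\mapsto(v\ot1)\Delta(a)$ is an
isomorphism onto it from the free module, with inverse as in (\ref{gamma}). The
module map $\id\ot\ep:M\ot H\to M$ is split by the module map
$v\mapsto v\ot\Lambda$. So every module is projective.
\end{pf}

\section{Examples}\label{EX}

\subsection{A nonrigid Berezin integral}\label{ber}

Let $V\neq0$ be finite dimensional and let $R=\Bbbk1\oplus V$, with $V^2=0$ and
$V$ primitive. Let $\Psi$ be $-\id$ on $V\ot V$, and the flip when one factor is
$1$. This is the Nichols algebra of $(V,-\id)$, and for $\dim V=1$ it is the
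fermionic line.

Equation (\ref{D}) is solved by $D1=1$ together with any endomorphism of $V$ of
trace $-1$. Formula (\ref{P}) gives $P(1)=0$ and $P(v)=-v$ for $v\in V$. Thus
$q=-1$ and $n=\dim V$, so every positive integer occurs as $n$.

\subsection{Arbitrary algebras as direct factors}

In the last example the delta functions are visible from the grading. In
general the underlying algebra need be neither local nor self-injective, and
it can be as complicated as one likes.

\begin{prop}
Every finite dimensional algebra $A$ with $\dim A\ge2$ is a direct factor of an
FDBHA of dimension $2\dim A$, with $\Psi^2=\id$ and $n=\dim A-1$.
\end{prop}
\begin{pf}
Let $u$ be the unit of $A$. We use the operator of~\cite{Nuss,DN},
\[
\Psi(a\ot b)=ab\ot u+u\ot ab-a\ot b .
\]
It is involutive, and it is the flip when $a$ or $b$ equals $u$. Both
$\Psi(m\ot\id)$ and $(\id\ot m)\Psi_1\Psi_2$ send $a\ot b\ot c$ to
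$abc\ot u+u\ot abc-ab\ot c$. With the mirror computation, this shows that the
product and unit of $A$ satisfy (\ref{nat}). So does $\Psi$, which is built from
them, and this is the braid equation.

Let $V=A/\Bbbk u$, with projection $a\mapsto\bar a$. Then $\Psi$ descends to
\[
\Psi(a\ot\bar b)=\overline{ab}\ot u-\bar a\ot b,\qquad
\Psi(\bar a\ot b)=u\ot\overline{ab}-a\ot\bar b,\qquad
\Psi(\bar a\ot\bar b)=-\bar a\ot\bar b .
\]
Let $R$ be as in section~\ref{ber}, with its unit renamed $e$, and let
$H=R\times A$ as an algebra. Letting $e$ braid by the flip, we obtain an
involutive braiding on $H$. Define
\begin{align*}
\Delta e&=e\ot e+u\ot u,\\
\Delta\bar a&=(\bar a\ot e+e\ot\bar a)+(a\ot u-u\ot a),\\
\Delta a&=(\bar a\ot u+e\ot a)+(a\ot e-u\ot\bar a).
\end{align*}
Put $\ep(e)=1$ and $\ep(V)=\ep(A)=0$. Let $S$ be $-\id$ on $V$ and $\id$ on
$\Bbbk e\oplus A$. Every component of these structure maps is induced by a
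natural map between tensor powers of $A$, so they are all natural. The counit
and antipode axioms are immediate.

Coassociativity on $e$ is clear. Consider a summand $H_1\ot H_2\ot H_3$ with
$H_i\in\{R,A\}$. The iterated coproducts of $\bar a$ lie in the summands with
an even number of $A$'s, and those of $a$ in the summands with an odd number.
For either iterate, the component there is a sum of three terms. The $i$-th
term has $a$ or $\bar a$ in position $i$ and units elsewhere, with one minus
sign for each $A$ before position $i$. So the two iterates agree.

The algebra $H\ot H$ is the direct product of $R\ot R$, $A\ot A$, $R\ot A$ and
$A\ot R$, so multiplicativity of $\Delta$ can be checked in each factor. The
first is section~\ref{ber}. For the other three, the formulas for $\Psi$ give
\begin{align*}
(a\ot u-u\ot a)(b\ot u-u\ot b)&=0,\\
(\bar a\ot u+e\ot a)(\bar b\ot u+e\ot b)&=\overline{ab}\ot u+e\ot ab,\\
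(a\ot e-u\ot\bar a)(b\ot e-u\ot\bar b)&=ab\ot e-u\ot\overline{ab}.
\end{align*}
Thus $H$ is an FDBHA. Its right delta functions are the elements of $V$.
\end{pf}

Here the integral is $P(e)=0$ and $P(\bar a)=P(a)=-\bar a$.

\subsection{Remarks on singular Yang--Baxter operators}

Invertibility is part of the definition of a braiding, and our prescription
fails without it. Let $H$ be the algebra generated by $x,y$ with
$x^2=y^2=yx=0$. It has the basis $1,x,y,z=xy$. Take $x,y$ primitive and put
\[
\Delta z=z\ot1+x\ot y+1\ot z,\qquad Sx=-x,\quad Sy=-y,\quad Sz=0.
\]
Let $\Psi$ be the flip when one factor is $1$, let it be $-1$ on $x\ot x$,
$y\ot x$ and $y\ot y$, and let it vanish on the remaining basis tensors.

On tensors in the letters $x,y,z$, the operators $-\Psi_1$ and $-\Psi_2$ are
commuting idempotents, so the braid equation holds. The product is natural,
since both sides of (\ref{nat}) vanish on such tensors. The coproduct is
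natural too, since in this basis it is the transpose of $m$ and $\Psi$ is
symmetric. The remaining axioms are checked at once. So $H$ satisfies
everything except the invertibility of $\Psi$.

Its antipode is not injective. Moreover (\ref{D}) has no solution, because
$\Psi(a\ot z)=\ep(a)\,z\ot1$ and so the left side maps $z$ into $\Bbbk1$. This
$H$ does have integrals, such as the coefficient of $z$. We do not know whether
their mere existence persists for all singular $\Psi$.

\end{document}
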